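\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{{\rm e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\tm}{\tilde{\mu}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\bx}{\bar{x}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

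\title[A complete error expansion for the M/Ph/n+M queue]
{A complete error expansion for the Euler--Maruyama approximation to the steady state of the M/Ph/n+M queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin, Pang, Xu and Xu approximated the invariant measure of the limiting diffusion of the $M/Ph/n+M$ queue by that of its Euler--Maruyama scheme with step size $\eta$, with the Wasserstein error bound $C\eta^{1/2}$. We determine the error to every order. The invariant density of the scheme has a pointwise asymptotic expansion in powers of $\sqrt\eta$. It consists of regular terms and of a layer of width $\sqrt\eta$ around the hyperplane on which the drift is not differentiable.

We compute the first two layer terms explicitly. They show that the delay probability has an $\eta^{3/2}$ error term proportional to $\zeta(3/2)$, and that the Talay--Tubaro expansion in integer powers holds for smooth test functions if and only if the drift is affine. We find the exact best order of Richardson--Romberg extrapolation in the Wasserstein and total variation distances. We then remove this barrier by correcting the test function, so that a bias $\delta$ costs fewer steps than any power of $1/\delta$. The results also cover stable queues without abandonment.
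\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The steady-state performance of a large service system is commonly read off from the invariant measure of its heavy-traffic limit. For many-server queues with phase-type service times in the Halfin--Whitt regime, this limit is a multidimensional piecewise Ornstein--Uhlenbeck process \cite{PR,DHT}. It is positive recurrent \cite{DG}, but no general formula for its invariant measure $\mu$ is known, so $\mu$ has to be computed numerically.

Jin, Pang, Xu and Xu \cite{JPXX1} proposed to use the invariant measure $\tm_\eta$ of the Euler--Maruyama (EM) scheme with step size $\eta$. Their Theorem 1.1 states that $d_W(\mu,\tm_\eta)\le C\eta^{1/2}$, and that $O(\delta^{-2}\log\delta^{-1})$ steps give an error $\delta$. In the later version \cite{JPXX2}, which treats $G/Ph/n+GI$ queues, the exponent is any number below $1/2$. The classical error theory does not apply here, because the drift has a kink on the hyperplane that separates overload from underload. In this paper we analyse the scheme near that hyperplane and obtain its error to all orders.

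\subsection{Summary of results and contributions}
The limiting diffusion solves
\begin{equation}\label{e:SDE}
\mathrm dX_t=g(X_t)\dif t+\sigma\dif B_t,\qquad g(x)=-\beta p-Rx+(R-\alpha I)p\,(\one'x)^+ ,
\end{equation}
where $B$ is a standard Brownian motion in $\R^d$ and $\one=(1,\dots,1)'$. The probability vector $p$ is the law of the first service phase. The matrix $R$ equals $(I-P')D$, where $D$ is the diagonal matrix of the positive phase rates and $P$ is the substochastic routing matrix, with $I-P$ invertible. The number $\alpha$ is the abandonment rate and $\beta\in\R$ is the spare capacity. We assume only that $\sigma$ is invertible and that
\[
\text{either}\quad \alpha>0,\qquad\text{or}\quad \alpha=0\ \text{ and }\ \beta>0 .
\]
In both cases \eqref{e:SDE} has a unique invariant probability measure $\mu$ \cite[Theorems 2 and 3]{DG}. The first case is the setting of \cite{JPXX1,JPXX2}.

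It is convenient to normalize the noise. Let $O$ be an orthogonal matrix with first row $\one'\sigma/|\sigma'\one|$. The change of variables $x\mapsto O\sigma^{-1}x$ commutes with the EM discretization, and its first coordinate is $\one'x/|\sigma'\one|$. \emph{From now on we use the new coordinates}, and write $x=(x_1,\bx)\in\R\times\R^{d-1}$. The diffusion becomes $\mathrm dX_t=b(X_t)\dif t+\mathrm dB_t$ with
\[
b(x)=b^0+Ax+w\,x_1^+,\qquad w=|\sigma'\one|\,O\sigma^{-1}(R-\alpha I)p ,
\]
where $b^0\in\R^d$ and $A$ is similar to $-R$. The {\bf EM scheme} is
\begin{equation}\label{e:EM}
\tX^\eta_{k+1}=\tX^\eta_k+\eta\, b(\tX^\eta_k)+\sqrt\eta\,\xi_{k+1},
\end{equation}
with independent standard Gaussian vectors $\xi_k$. The kink lies on $H=\{x_1=0\}$. It is absent exactly when $w=0$, that is, when $Rp=\alpha p$. Its normal component is
\[
\theta:=w_1=\one'Rp-\alpha ,
\]
the service time density at zero minus the abandonment rate.

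Let $\Sc$ be the space of functions on $\R^d\setminus H$ that agree with a Schwartz function on each of the two open half-spaces. Let $\Pc$ be the space of smooth functions on $\R^d\setminus H$ each of whose derivatives, of order zero or more, is bounded by a polynomial. Functions in these spaces may jump across $H$, and we put $[h](\bx)=h(0+,\bx)-h(0-,\bx)$. We write $\jb{x}=(1+|x|^2)^{1/2}$.

Our main result is the following.

\begin{theorem}\label{t:main}
There is $\eta_0>0$ such that, for $0<\eta\le\eta_0$, the chain \eqref{e:EM} is exponentially ergodic with a unique invariant measure $\tm_\eta$. The measures $\mu$ and $\tm_\eta$ have continuous densities $\rho$ and $\rho_\eta$, with the following properties.

(i) There are functions $u_k,v_k\in\Sc$, $k\ge2$, not depending on $\eta$, such that for all integers $K\ge2$ and $m\ge0$,
\[
\Big|\rho_\eta(x)-\rho(x)-\sum_{k=2}^{K-1}\eta^{k/2}\Big\{u_k(x)+v_k\Big(\frac{x_1}{\sqrt\eta},\bx\Big)\Big\}\Big|
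\le C_{K,m}\,\frac{\eta^{K/2}}{\jb{x}^{m}},\qquad x\notin H .
\]

(ii) One has $u_2\ne0$, $u_3=0$ and $v_2(z,\bx)=-\theta\rho(0,\bx)\Lambda(z)$, where
\begin{equation}\label{e:Lambda}
\Lambda(z)=\sum_{n=1}^\infty\frac{1}{2\pi n}\,e^{-\sqrt{2\pi n}\,|z|}\sin\big(\sqrt{2\pi n}\,z\big).
\end{equation}
\end{theorem}

Since $m$ is arbitrary, the expansion also holds in every polynomially weighted total variation norm, and hence in the Wasserstein-1 distance $d_W$. The next theorem describes the bias for a fixed performance measure. The class $\Pc$ contains the delay indicator $1_{\{x_1>0\}}$ and the scaled queue length $x_1^+$. We write $\zeta$ for the Riemann zeta function.

\begin{theorem}[Half-integer powers]\label{t:half}
For $h\in\Pc$ there are numbers $c_k(h)$ such that, for every $K\ge2$,
\[
\tm_\eta(h)=\mu(h)+\sum_{k=2}^{K-1}c_k(h)\,\eta^{k/2}+O(\eta^{K/2}).
\]

(i) The coefficient of $\eta^{3/2}$ is
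\[
c_3(h)=-\frac{\zeta(3/2)}{2(2\pi)^{3/2}}\;\theta\int_H\rho\,[h]\dif\bx .
\]
It vanishes for continuous $h$. For the delay probability it vanishes only if $\theta=0$.

(ii) If $Rp\ne\alpha p$, then $c_5(h)\neq0$ for some $h\in C_c^\infty(\R^d)$. If $Rp=\alpha p$, then $c_k(h)=0$ for all odd $k$ and all $h\in\Pc$.
\end{theorem}

By an \emph{extrapolation} we mean a signed measure $\hat\mu_\eta=\sum_i a_i\tm_{\lambda_i\eta}$, where the sum is finite, the $\lambda_i>0$ are distinct, $\sum_ia_i=1$, and the $a_i,\lambda_i$ do not depend on $\eta$. By Theorem \ref{t:half}, extrapolation reaches any order for a fixed $h\in\Pc$. This is no longer true uniformly over test functions.

\begin{theorem}[Exact orders]\label{t:order}
(i) There is $\kappa>0$ such that $d_W(\mu,\tm_\eta)=\kappa\eta+O(\eta^2)$.

(ii) Let $Rp\ne\alpha p$. Put $j=2$ if $\theta\ne0$, and $j=3$ if $\theta=0$. For every extrapolation there is $c>0$ such that, for small $\eta$,
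\[
\|\hat\mu_\eta-\mu\|_{\rm TV}\ge c\,\eta^{(j+1)/2},\qquad d_W(\hat\mu_\eta,\mu)\ge c\,\eta^{(j+2)/2}.
\]
Both orders are attained by $\hat\mu_\eta=\frac13(\tm_\eta-6\tm_{\eta/2}+8\tm_{\eta/4})$.
\end{theorem}

The barrier comes from the layer, and it disappears if one also extrapolates in space. Fix an integer $K\ge2$ and let $\tau=\eta^{1/4}$. For a Borel function $h$ define
\[
h_\tau(x)=h(x)-(-1)^l\binom{2K}{l}h(x_1-l\tau\sgn x_1,\bx),\qquad l=\lfloor|x_1|/\tau\rfloor ,
\]
where the binomial coefficient is zero for $l>2K$. Run the scheme from a fixed point $x^0$ with each of the step sizes $\eta/i^2$, $1\le i\le K$, and set
\[
\Theta_{\eta,N}(h)=\sum_{i=1}^K\frac{(-1)^{K-i}\,i^K}{i!\,(K-i)!}\;h_\tau\big(\tX^{\eta/i^2}_{i^2N}\big).
\]

\begin{theorem}[Arbitrary order]\label{t:any}
Given $K$, $m$ and $x^0$, there are $C,c>0$ such that, for all $\eta\le\eta_0$, all $N\ge1$ and all Borel functions $h$ with $|h(x)|\le\jb{x}^m$,
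\[
|\E\Theta_{\eta,N}(h)-\mu(h)|\le C\big(\eta^{K/2}+e^{-cN\eta}\big),\qquad \E|\Theta_{\eta,N}(h)|^2\le C .
\]
In particular, $O(\delta^{-2/K}\log\delta^{-1})$ EM steps give a bias of at most $\delta$, simultaneously for all the test functions that define $d_W$ and $\|\cdot\|_{\rm TV}$.
\end{theorem}

\begin{remark}
Both cases of Theorem \ref{t:order} (ii) occur. The $M/M/n+M$ queue with unit service rate has $\theta=1-\alpha$. Two-phase Erlang service without abandonment has $\theta=0$ and $w\ne0$.

Theorem \ref{t:any} concerns a signed combination of runs. For the law of a single iterate, Theorem \ref{t:order} (i) and \eqref{e:erg} below give $d_W$-accuracy $\delta$ after $O(\delta^{-1}\log\delta^{-1})$ steps. All our series are asymptotic, and we do not track the dependence of the constants on $d$.
\end{remark}

\subsection{Related works}
Three lines of research are close to ours.

{\it (a) Steady state of many-server queues.}
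Braverman and Dai \cite{BD} proved by Stein's method that the scaled stationary law of the $M/Ph/n+M$ queue is within $O(n^{-1/2})$ of $\mu$. Dai and He \cite{DH} computed $\mu$ from the basic adjoint relationship. The EM approach is due to \cite{JPXX1,JPXX2}. Like those two papers, we rely on the Lyapunov functions of Dieker and Gao \cite{DG}.

{\it (b) Bias of EM schemes.}
For smooth coefficients, the expansion in integer powers of $\eta$ goes back to Talay and Tubaro \cite{TT}. See \cite{BT} for measurable test functions, \cite{MST} for an approach through Poisson equations, and \cite{PP1} for high-order extrapolation. Debussche and Faou \cite{DF} construct corrections to the invariant density by solving a hierarchy of adjoint equations, and our regular terms follow that idea. Wasserstein bounds under smoothness or convexity assumptions are given in \cite{DE,PP2,PW}. For H\"older or piecewise smooth drifts, \cite{KM,LWX} give convergence rates. We know of no earlier expansion to all orders for a drift with a kink. Exact simulation \cite{BZ,BJL} avoids discretization altogether. Theorem \ref{t:any} is about what can be extracted from the EM chain itself, and it makes no claim of optimality among all algorithms.

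{\it (c) Layers and zeta values.}
The combination of a regular series with a series in a stretched variable is the classical boundary layer method of Vishik and Lyusternik \cite{VL}. Powers of $\sqrt\eta$ and values of $\zeta$ at half-integers are familiar for Gaussian random walks with a barrier \cite{AGP,CP}. In our problem there is no barrier, and the layer is created by a Lipschitz drift.

\subsection{Organization of the paper}
Section \ref{s:stein} states the two equations that produce the terms $u_k$ and $v_k$, together with a calculus for two-scale expansions. Section \ref{s:main} proves Theorem \ref{t:main}, and Section \ref{s:layer} computes $v_2$ and $v_3$. The other theorems are proved in Section \ref{s:cons}. Appendix \ref{a:erg} contains the ergodicity estimates, and Appendix \ref{a:lem} proves the lemmas of Section \ref{s:stein}.

\subsection{Notations}
We identify an integrable function with the signed measure of which it is the density. For a signed measure $\nu$ let $\|\nu\|_m=\int\jb{x}^m|\nu|(\mathrm dx)$, so that $\|\nu\|_{\rm TV}=\|\nu\|_0$. We set
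\[
d_W(\nu_1,\nu_2)=\sup\{\nu_1(h)-\nu_2(h):\ h\text{ is $1$-Lipschitz},\ h(0)=0\}\le C\|\nu_1-\nu_2\|_1 .
\]
The Lipschitz constant may refer to any fixed norm on $\R^d$, for instance the Euclidean norm of the original coordinates.

The diffusion has semigroup $P_t$ and generator $\A=\frac12\Delta+b\cdot\nabla$. The transition kernel of \eqref{e:EM} is $\Q$. A star denotes the action on measures. We write $\partial_w=w\cdot\nabla$, and $\bar\nabla,\bar\Delta$ for derivatives in $\bx$. When $d=1$, an integral over $H$ is evaluation at $0$.

Throughout, $\e=\sqrt\eta$. We take $\eta_0\le1$ so small that $\eta_0b$ is $\frac12$-Lipschitz. Let $\varphi$ and $\phi$ be the standard Gaussian densities on $\R^d$ and on $\R$, and put $\Psi_{(\e)}=\e^{-d}\Psi(\cdot/\e)$ for a function $\Psi$ on $\R^d$. Then
\begin{equation}\label{e:Qstar}
\Q^*f(y)=\int\varphi_{(\e)}\big(y-x-\eta b(x)\big)f(x)\dif x .
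\end{equation}
For $v\in\Sc$ we write $v^\e(x)=v(x_1/\e,\bx)$, and we call the first argument of $v$ the variable $z$. Note that $\|v^\e\|_m\le\e\|v\|_m$. Convolution in $z$ is denoted by $*_z$, and $\hat v(\omega,\bx)=\int e^{-\mathrm i\omega z}v(z,\bx)\dif z$.

For a family of \emph{functions}, $f=O(\e^n)$ means that $\sup_x\jb{x}^m|f(x)|\le C_m\e^n$ for every $m$. By Seeley's extension theorem \cite{Se}, a smooth function on $\R^d\setminus H$ belongs to $\Sc$ if every derivative of it, multiplied by any power of $\jb{x}$, is bounded. Constants $C,c>0$ never depend on $\eta$.

\section{Adjoint Stein's equations and two-scale calculus}\label{s:stein}

The three lemmas of this section are proved in Appendix \ref{a:lem}.

\subsection{The outer equation}
The regular terms solve the adjoint of Stein's equation, with sources on $H$.

\begin{lemma}\label{l:outer}
(i) The measure $\mu$ has a strictly positive density $\rho\in\Sc\cap C^1(\R^d)$.

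(ii) Let $f\in\Sc$, let $a_0,a_1$ be Schwartz functions on $H$, and put
\begin{equation}\label{e:T}
T(\psi)=\int f\psi\dif x+\int_H(a_0\psi+a_1\partial_1\psi)\dif\bx .
\end{equation}
If $T(1)=0$, there is $u\in\Sc$ such that $\int u\,\A\psi\dif x=T(\psi)$ for all $\psi\in C_c^\infty(\R^d)$.
\end{lemma}

\subsection{The layer equation}
On the scale $\e$, the first coordinate of the scheme is close to a standard Gaussian random walk. The layer terms solve the Poisson equation of that walk.

\begin{lemma}\label{l:inner}
Let $F\in\Sc$ satisfy $\int F\dif z=\int zF\dif z=0$ for every $\bx$. Then there is $v\in\Sc$ with $v-\phi*_zv=F$.
\end{lemma}

\subsection{Two-scale calculus}
A family of functions $f$, indexed by $\e$, has a \emph{two-scale expansion} if there are $f_k,F_k\in\Sc$, not depending on $\e$, such that
\[
f=\sum_{k=0}^{n-1}\e^k(f_k+F_k^\e)+O(\e^n)\qquad\text{for every }n .
\]
We call $f_k$ the outer terms and $F_k$ the layer terms.

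\begin{lemma}\label{l:closure}
Let $u,v\in\Sc$.

(i) The family $\Q^*u-u$ has a two-scale expansion with $f_0=f_1=0$. If $u\in C^1(\R^d)$, then also $F_0=F_1=0$.

(ii) The family $\Q^*v^\e-v^\e$ has a two-scale expansion in which all outer terms vanish and $F_0=\phi*_zv-v$.
\end{lemma}

We record two consequences of Taylor's formula. First, for $v\in\Sc$ and $h\in\Pc$,
\begin{equation}\label{e:pair}
\begin{gathered}
\int v^\e h\dif x=\sum_{l=0}^{n-1}\e^{l+1}M_l(v,h)+O(\e^{n+1}),\\
M_l(v,h)=\frac1{l!}\iint z^l\,v(z,\bx)\,\partial_1^lh(0\pm,\bx)\dif z\dif\bx ,
\end{gathered}
\end{equation}
where $\pm$ is the sign of $z$. Second, let $\psi$ be smooth with all derivatives bounded. Expanding $t\mapsto\E\psi(x+tb(x)+B_t)$ at $t=0$ gives
\begin{equation}\label{e:weak}
\begin{gathered}
\Big|\Q\psi(x)-\sum_{l=0}^{n-1}\eta^l\B_l\psi(x)\Big|\le C\eta^n\jb{x}^n,\\
\B_l\psi(x)=\frac1{l!}\Big(\frac12\Delta+y\cdot\nabla\Big)^l\psi(x)\Big|_{y=b(x)} .
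\end{gathered}
\end{equation}
Here $\B_0=I$ and $\B_1=\A$. Each $\B_l\psi$ is continuous and belongs to $\Pc$.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We construct a density that is invariant up to a high power of $\e$. The following proposition, proved in Appendix \ref{a:erg}, shows that such a density is close to $\rho_\eta$.

\begin{proposition}\label{p:erg}
There is $\eta_0>0$ such that \eqref{e:EM} has a unique invariant probability measure $\tm_\eta$ for $\eta\le\eta_0$. For every $m\ge0$ we have $\|\mu\|_m+\|\tm_\eta\|_m\le C$ and
\begin{equation}\label{e:erg}
\|(\Q^*)^k\delta_x-\tm_\eta\|_m\le C\jb{x}^m\min\{1,e^{C|x|-ck\eta}\}.
\end{equation}
If $\nu$ is a signed measure with total mass zero and $\|\nu\|_{m+1}<\infty$, then
\begin{equation}\label{e:stab}
\|\nu\|_m\le\frac C\eta\|\Q^*\nu-\nu\|_{m+1},\qquad \int_0^\infty\|P_t^*\nu\|_m\dif t\le C\|\nu\|_{m+1}.
\end{equation}
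On every ball, $\mu$ dominates a positive multiple of Lebesgue measure.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
Ergodicity is part of Proposition \ref{p:erg}. The density $\rho$ is given by Lemma \ref{l:outer}, and $\tm_\eta=\Q^*\tm_\eta$ has a continuous density by \eqref{e:Qstar}.

(i) \emph{Step 1: residuals.} Let $\Ec$ be the vector space of families $r$ such that $\e^2r$ has a two-scale expansion whose outer terms of orders $0$ and $1$ vanish. Such a family has the form
\[
r=\e^{-2}F^\e+\e^{-1}G^\e+f+E^\e+O(\e),\qquad F,G,f,E\in\Sc .
\]
We call $F$ its leading term. By \eqref{e:pair}, for $\psi\in C_c^\infty(\R^d)$ and for $\psi=1$,
\begin{equation}\label{e:rpsi}
\int r\psi\dif x=\e^{-1}\int_H\psi\Big(\int F\dif z\Big)\dif\bx+T(\psi)+O(\e),
\end{equation}
where $T$ is given by \eqref{e:T} with $a_0=\int G\dif z$ and $a_1=\int zF\dif z$. In this proof, convergence of a family means convergence in the sense of distributions as $\e\to0$. Formula \eqref{e:rpsi} has three consequences.
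\begin{itemize}
\item[(a)] The family $r$ converges if and only if $\int F\dif z\equiv0$. Its limit is then $T$.
\item[(b)] If $r\to0$, then $f=0$ and $\int F\dif z\equiv\int zF\dif z\equiv\int G\dif z\equiv0$.
\item[(c)] If $r\to0$ and $F=0$, then $r/\e$ belongs to $\Ec$ and converges.
\end{itemize}
For (b), first take $\psi$ supported off $H$, and then use that $\psi$ and $\partial_1\psi$ can be prescribed independently on $H$. For (c), note that $F=f=0$, so $r/\e\in\Ec$ has leading term $G$, and (a) applies.

Put $L=\eta^{-1}(\Q^*-I)$. For $u,v\in\Sc$, Lemma \ref{l:closure} shows that $Lu$ and $Lv^\e$ belong to $\Ec$, and that $Lv^\e$ has leading term $\phi*_zv-v$. By duality, \eqref{e:weak} and the bound $\|v^\e\|_m\le C\e$,
\begin{equation}\label{e:Llim}
\int(Lu)\psi\dif x\to\int u\,\A\psi\dif x,\qquad Lv^\e\to0 .
\end{equation}

\emph{Step 2: construction of the terms.} We choose $u_k,v_k\in\Sc$ inductively so that, for each $K\ge2$, the function $S_K=\rho+\sum_{k=2}^{K-1}\e^k(u_k+v_k^\e)$ satisfies
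\begin{equation}\label{e:ind}
\int S_K\dif x=1+O(\e^K),\qquad r_K:=\e^{-K}LS_K\ \text{ belongs to $\Ec$ and converges.}
\end{equation}

Let $K=2$. Since $\rho\in C^1$, the family $L\rho$ has a two-scale expansion by Lemma \ref{l:closure} (i). Since $\mu(\A\psi)=0$, formula \eqref{e:weak} gives
\begin{equation}\label{e:Lrho}
\int(L\rho)\psi\dif x=\eta\,\mu(\B_2\psi)+O(\eta^2),\qquad\psi\in C_c^\infty(\R^d).
\end{equation}
Taking $\psi$ supported off $H$, we see that the outer terms of $L\rho$ of orders $0$ and $1$ vanish. Thus $r_2\in\Ec$, and $r_2$ converges by \eqref{e:Lrho}.

Now assume \eqref{e:ind} for some $K$, and let $T$ be the limit of $r_K$. The operator $\Q^*$ preserves mass, so $\int r_K\dif x=0$, and \eqref{e:rpsi} gives $T(1)=0$. By Lemma \ref{l:outer} there is $u_K\in\Sc$ with $\int u_K\A\psi\dif x=-T(\psi)$. We take the zero solution if $T=0$. The integral of $S_K$ is a polynomial in $\e$. Hence, after adding a multiple of $\rho$ to $u_K$, we have
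\[
\int(S_K+\e^Ku_K)\dif x=1+O(\e^{K+1}).
\]

By \eqref{e:Llim}, the family $r_K+Lu_K\in\Ec$ tends to zero. By (b), its leading term $F$ satisfies the hypotheses of Lemma \ref{l:inner}. Choose $v_K\in\Sc$ with $v_K-\phi*_zv_K=F$. Then
\[
\e\,r_{K+1}=r_K+Lu_K+Lv_K^\e
\]
belongs to $\Ec$, tends to zero and has leading term zero. By (c), $r_{K+1}$ belongs to $\Ec$ and converges. Finally, $\e^Kv_K^\e$ has mass $O(\e^{K+1})$. This proves \eqref{e:ind} for $K+1$.

\emph{Step 3: the remainder.} By \eqref{e:ind}, $\Q^*S_K-S_K=\e^{K+2}r_K=O(\e^K)$. Apply \eqref{e:stab} to $\nu=S_K-(\int S_K\dif x)\rho_\eta$. Together with the mass condition in \eqref{e:ind}, this gives $\|\rho_\eta-S_K\|_m\le C\e^{K-2}$ for every $m$.

From \eqref{e:Qstar} and $\jb{y}\le C\jb{x}\jb{y-x-\eta b(x)}$ we get $\jb{y}^m|\Q^*f(y)|\le C\e^{-d}\|f\|_m$. Therefore
\[
\rho_\eta-S_K=\Q^*(\rho_\eta-S_K)+(\Q^*S_K-S_K)=O(\e^{K-2-d}).
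\]
Use this with $K+d+2$ in place of $K$. Since $S_{K+d+2}-S_K=O(\e^K)$, we obtain $\rho_\eta-S_K=O(\e^K)$, which is (i).

(ii) The formula for $v_2$ is proved in Proposition \ref{p:layer} below, using only part (i). By \eqref{e:Lrho} and the construction, $\int u_2\dif x=0$ and $\int u_2\A\psi\dif x=-\mu(\B_2\psi)$. The function $v_2$ is odd in $z$, and $\A\psi$ is continuous. Hence $\int S_3\dif x=1$ and, by \eqref{e:pair} and \eqref{e:weak},
\[
\int r_3\psi\dif x=\e^{-1}\int v_2^\e\,\A\psi\dif x+O(\e)=O(\e).
\]
So the construction gives $u_3=0$.

For $\psi(x)=|x|^2$ we have $\Q\psi-\psi=\eta\A\psi+\eta^2|b|^2$, and so $\tm_\eta(\A\psi)=-\eta\,\tm_\eta(|b|^2)$. Comparing the terms of order $\eta$ gives $\int u_2\A\psi\dif x=-\mu(|b|^2)<0$. Thus $u_2\ne0$.
\end{proof}

\section{The first two layer terms}\label{s:layer}

The function $\Lambda$ in \eqref{e:Lambda} is odd and decays exponentially, and its series converges in $L^1(\R)$. Put $\Lambda_1(z)=\int_{-\infty}^z\Lambda(y)\dif y$. For $a>0$, the integrals of $e^{-az}\sin az$ and of $z^2e^{-az}\sin az$ over $(0,\infty)$ are $1/(2a)$ and $1/(2a^3)$. Summing over $a=\sqrt{2\pi n}$, and integrating by parts for the last identity, we find
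\begin{equation}\label{e:mom}
\int_0^\infty\!\Lambda\dif z=\frac{\zeta(3/2)}{2(2\pi)^{3/2}},\quad
\ell:=\int_0^\infty\! z^2\Lambda\dif z=\frac{\zeta(5/2)}{2(2\pi)^{5/2}},\quad
\int_0^\infty\! z\Lambda_1\dif z=-\frac\ell2 .
\end{equation}

\begin{proposition}\label{p:layer}
With $\rho$, its derivatives and $b_1$ evaluated at $(0,\bx)$,
\[
v_2=-\theta\rho\,\Lambda,\qquad
v_3=-\theta b_1\rho\,(z\Lambda-\Lambda_1)-(\theta\partial_1\rho+\partial_w\rho)\,\Lambda_1 .
\]
\end{proposition}

\begin{proof}
We test the invariance of $\tm_\eta$ against functions that oscillate on the scale $\e$. Fix a real $\omega\ne0$, and put $s=\mathrm i\omega$, $t=\omega^2/2$ and
\[
\F f(\bx)=\int e^{-sz}f(\e z,\bx)\dif z .
\]
Then $\F v^\e=\hat v(\omega,\cdot)$, and $\F$ maps $O(\e^{n+1})$ to $O(\e^n)$. For $u\in\Sc$, repeated integration by parts on the two half-lines gives
\[
\F u=\sum_{l=0}^{n-1}\e^l\,[\partial_1^lu]\,s^{-l-1}+O(\e^n).
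\]
Since $[\rho]=[\partial_1\rho]=0$, Theorem \ref{t:main} (i) yields
\[
\F\rho_\eta=\e^2W_2+\e^3W_3+O(\e^4),
\]
where $W_k-\hat v_k$ is a polynomial in $1/s$ without constant term. In particular, $W_2=\hat v_2+[u_2]s^{-1}+[\partial_1^2\rho]s^{-3}$. In the same way, for continuous $a\in\Pc$,
\begin{equation}\label{e:Fa}
\F(a\rho_\eta)=\e\,\frac{[\partial_1a]\rho}{s^2}
+\e^2\Big(aW_2+\frac{2[\partial_1a]\partial_1\rho+[\partial_1^2a]\rho}{s^3}\Big)+O(\e^3).
\end{equation}

Let $\chi=\chi(\bx)$ be smooth with compact support in $\R^{d-1}$, and let $\psi(x)=e^{-sx_1/\e}\chi(\bx)$. The coordinates of the noise are independent, so
\[
e^t\,\Q\psi=e^{-sx_1/\e}\,e^{-\e sb_1}\,\Q\chi .
\]
By \eqref{e:weak}, up to an error bounded by $\e^5$ times a polynomial,
\[
e^{-\e sb_1}\Q\chi=\chi-\e sb_1\chi+\e^2\big(\tfrac12s^2b_1^2\chi+\A\chi\big)+\e^3a_3+\e^4a_4 ,
\]
with continuous $a_3,a_4\in\Pc$. Insert this into $e^t\tm_\eta(\psi)=e^t\tm_\eta(\Q\psi)$, divide by $\e$ and use \eqref{e:Fa}. The terms with $a_3$ and $a_4$ contribute $O(\e^4)$. The jumps that we need are
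\[
[\partial_1b_1]=\theta,\qquad[\partial_1^2b_1]=0,\qquad
\big[\partial_1\big(\tfrac12s^2b_1^2\chi+\A\chi\big)\big]=s^2\theta b_1\chi+\bar w\cdot\bar\nabla\chi ,
\]
where $w=(\theta,\bar w)$. We compare the coefficients of $\e^2$ and $\e^3$ and integrate by parts in $\bx$. Since $\chi$ is arbitrary and $2\theta\partial_1\rho+\bar w\cdot\bar\nabla\rho=\theta\partial_1\rho+\partial_w\rho$, we get
\[
(e^t-1)W_2=-\frac{\theta\rho}{s},\qquad
(e^t-1)W_3=b_1(\theta\rho-sW_2)-\frac{\theta\partial_1\rho+\partial_w\rho}{s^2}.
\]
Thus, for all $\omega\ne0$,
\[
W_2=-\frac{\theta\rho}{s(e^t-1)},\qquad
W_3=\theta b_1\rho\,\frac{e^t}{(e^t-1)^2}-\frac{\theta\partial_1\rho+\partial_w\rho}{s^2(e^t-1)} .
\]

The function $\hat v_k$ is bounded near $\omega=0$. So it is obtained from $W_k$ by removing the principal part of the Laurent series at $\omega=0$. Let
\[
\Upsilon(t)=\frac1{e^t-1}-\frac1t+\frac12=\sum_{n=1}^\infty\frac{2t}{t^2+4\pi^2n^2}.
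\]
This function is analytic near $0$, and $\Upsilon(0)=0$. Also $e^t/(e^t-1)^2=t^{-2}-\Upsilon'(t)$. Hence
\[
\hat v_2=-\theta\rho\,\frac{\Upsilon(t)}s,\qquad
\hat v_3=-\theta b_1\rho\,\Upsilon'(t)-(\theta\partial_1\rho+\partial_w\rho)\frac{\Upsilon(t)}{s^2}.
\]
The Fourier transform of $a^{-2}e^{-a|z|}\sin az$ is $4\omega^2/\{s(\omega^4+4a^4)\}$. Summing over $a^2=2\pi n$ gives $\hat\Lambda=\Upsilon(t)/s$. It follows that $\hat\Lambda_1=\Upsilon(t)/s^2$ and $\widehat{z\Lambda}=\mathrm i\,\partial_\omega\hat\Lambda=\Upsilon'(t)+\hat\Lambda_1$. Fourier inversion finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{t:half}, \ref{t:order} and \ref{t:any}}\label{s:cons}

\begin{proof}[Proof of Theorem \ref{t:half}]
Theorem \ref{t:main} and \eqref{e:pair} give the expansion, with
\begin{equation}\label{e:ck}
c_k(h)=\int u_kh\dif x+\sum_{l=0}^{k-3}M_l(v_{k-1-l},h).
\end{equation}

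(i) Since $u_3=0$, we have $c_3(h)=M_0(v_2,h)$. The formula follows from \eqref{e:mom} and the oddness of $\Lambda$. The last assertion holds because $\rho>0$.

(ii) Suppose that $c_5$ vanishes on $C_c^\infty(\R^d)$. We show that $w=0$. Test functions supported off $H$ give $u_5=0$. For $\psi\in C_c^\infty(\R^d)$, invariance and \eqref{e:weak} give
\[
\tm_\eta(\A\psi)+\eta\,\tm_\eta(\B_2\psi)+\eta^2\tm_\eta(\B_3\psi)=O(\eta^3).
\]
The coefficient of $\eta^{5/2}$ on the left is $c_5(\A\psi)+c_3(\B_2\psi)$. As $\B_2\psi$ is continuous, part (i) shows that $c_5(\A\psi)=0$. The function $\A\psi-x_1^+\partial_w\psi$ belongs to $C_c^\infty(\R^d)$, and therefore $c_5(x_1^+\partial_w\psi)=0$. By \eqref{e:ck}, Proposition \ref{p:layer} and \eqref{e:mom}, this reads
\begin{align*}
0&=\int_H\Big\{\partial_w\psi\int_0^\infty zv_3\dif z+\partial_1\partial_w\psi\int_0^\infty z^2v_2\dif z\Big\}\dif\bx\\
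&=\frac\ell2\int_H\big\{(\theta\partial_1\rho+\partial_w\rho-3\theta b_1\rho)\,\partial_w\psi-2\theta\rho\,\partial_1\partial_w\psi\big\}\dif\bx .
\end{align*}
Take $\psi=x_1^2\chi$ with $\chi\in C_c^\infty(\R^d)$. This gives $\theta^2\int_H\rho\chi\dif\bx=0$ for all such $\chi$, so $\theta=0$. Then $w$ is tangent to $H$, and the identity says that $\partial_w^2\rho=0$ on $H$. On every line in $H$, the function $\rho$ is positive and tends to zero, so it is not affine. Hence $w=0$.

Conversely, let $w=0$. The eigenvalues of $A$ have negative real parts, because $R$ is a nonsingular M-matrix. Thus, for $\eta$ near $0$, the equation
\[
A\Sigma+\Sigma A'+\eta A\Sigma A'+I=0
\]
has a unique solution $\Sigma_\eta$, which is positive definite and analytic in $\eta$. The Gaussian law with mean $-A^{-1}b^0$ and covariance $\Sigma_\eta$ is invariant for \eqref{e:EM}, so it is $\tm_\eta$. Hence $\tm_\eta(h)$ is smooth in $\eta$ at $0$, and all odd coefficients vanish.
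\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
If $v\in\Sc$ satisfies $\int v\dif z\equiv0$ and $h$ is $1$-Lipschitz, then
\begin{equation}\label{e:lip}
\Big|\int v^\e h\dif x\Big|=\Big|\int v^\e(x)\{h(x)-h(0,\bx)\}\dif x\Big|\le C\e^2 .
\end{equation}

(i) Since $u_3=0$ and $\|v_3^\e\|_1\le C\e$, we have $\|\rho_\eta-\rho-\eta u_2-\eta v_2^\e\|_1\le C\eta^2$. Apply \eqref{e:lip} to $v_2$. The claim follows with $\kappa=d_W(u_2,0)$. This number is positive, because $u_2\ne0$ has mass zero.

(ii) By Theorem \ref{t:main}, the density of $\hat\mu_\eta-\mu$ is
\begin{equation}\label{e:extra}
\sum_{k=2}^4\e^k\Big(u_k\sum_ia_i\lambda_i^{k/2}+V_k^\e\Big)+O(\e^5),\qquad
V_k(z,\bx)=\sum_ia_i\lambda_i^{k/2}v_k\Big(\frac z{\sqrt{\lambda_i}},\bx\Big).
\end{equation}
If $j=2$, then $v_2=-\theta\rho\Lambda\ne0$. If $j=3$, then $v_2=0$ and $v_3=-(\partial_w\rho)\Lambda_1$. In that case $\partial_w\rho\not\equiv0$ on $H$, since $\rho$ is not constant on any line in $H$.

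As $z\to\infty$,
\[
\Lambda(z)=(2\pi)^{-1}e^{-\sqrt{2\pi}z}\{\sin(\sqrt{2\pi}z)+o(1)\}.
\]
Distinct dilates of $\Lambda$ have different decay rates, and so they are linearly independent on $(0,\infty)$. By differentiation, the same holds for $\Lambda_1$. Thus $V_j$ does not vanish identically on $\{z>0\}$. Neither does $\partial_z^4V_j$, because $V_j$ decays. Choose $\Phi\in C_c^\infty(\{z>0\})$ with $\iint V_j\,\partial_z^4\Phi\dif z\dif\bx=1$, and let $h=(\partial_z^4\Phi)^\e$.

Four integrations by parts give $\int uh\dif x=O(\e^5)$ for each $u\in\Sc$. Hence \eqref{e:extra} yields
\[
\hat\mu_\eta(h)-\mu(h)=\e^{j+1}+O(\e^{j+2}).
\]
We have $|h|\le C$ and $h(0)=0$, and $h$ is $C/\e$-Lipschitz. Both lower bounds follow.

The three-term extrapolation in the theorem satisfies $\sum_ia_i\lambda_i=\sum_ia_i\lambda_i^2=0$. So the outer terms in \eqref{e:extra} vanish, and
\[
\|\hat\mu_\eta-\mu-\e^jV_j^\e\|_1\le C\e^{j+2}.
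\]
Moreover, $\int V_2\dif z=0$ by oddness, and $\int V_3\dif z=\sum_ia_i\lambda_i^2\int v_3\dif z=0$. The upper bounds now follow from $\|V_j^\e\|_0\le C\e$ and \eqref{e:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:any}]
The definition of $h_\tau$ gives
\[
|h_\tau(x)|\le(1+4^K)\jb{x}^m1_{\{|x_1|\ge\tau\}}.
\]
With Proposition \ref{p:erg}, this proves the second moment bound. Let $a_i$ be the weights in $\Theta_{\eta,N}$. Each chain runs for time $N\eta$, so \eqref{e:erg} gives
\[
\Big|\E\Theta_{\eta,N}(h)-\sum_{i=1}^Ka_i\tm_{\eta/i^2}(h_\tau)\Big|\le Ce^{-cN\eta}.
\]

The numbers $a_i=\prod_{l\ne i}i/(i-l)$ are the Lagrange weights at $0$ for the nodes $1,\frac12,\dots,\frac1K$. Thus $\sum_ia_i=1$, and $\sum_ia_ii^{-k}=0$ for $1\le k<K$. Apply Theorem \ref{t:main} (i) to each step size $\eta/i^2$. The terms $u_k$ cancel. Where $h_\tau\ne0$, the layer variable satisfies $|z|\ge\tau/\e=\e^{-1/2}$, so the layer terms are $O(\e^n)$ there for every $n$. Hence
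\[
\Big|\sum_{i=1}^Ka_i\tm_{\eta/i^2}(h_\tau)-\mu(h_\tau)\Big|\le C\eta^{K/2}.
\]

Finally, a translation on each strip $\{l\tau\le\pm x_1<(l+1)\tau\}$ gives
\[
\mu(h)-\mu(h_\tau)=\int_{\{|x_1|<\tau\}}h(x)\sum_{l=0}^{2K}(-1)^l\binom{2K}l\rho(x_1+l\tau\sgn x_1,\bx)\dif x .
\]
The sum is a finite difference of order $2K$ of $\rho\in\Sc$, taken within one half-space. So it is $O(\tau^{2K})=O(\eta^{K/2})$. This proves the bias bound. For the last assertion, take $\eta$ to be a small multiple of $\delta^{2/K}$ and $N$ a large multiple of $\eta^{-1}\log\delta^{-1}$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{p:erg}}\label{a:erg}

We use Harris' theorem in the form of \cite[Theorems 1.2 and 1.3]{HM}. Let $\Pi$ be a Markov kernel, and let $W\ge0$ satisfy $\Pi W\le\gamma W+C_0$ with $\gamma<1$. Suppose that $\Pi(x,\cdot)\ge a\nu_0$ on $\{W\le C_1\}$, where $a>0$, $\nu_0$ is a probability measure and $C_1>2C_0/(1-\gamma)$. Then $\Pi$ has a unique invariant probability measure $\pi$. It satisfies $\pi(W)\le C_0/(1-\gamma)$ and
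\[
\|\Pi^k(x,\cdot)-\pi\|_0\le C(1+W(x))e^{-ck},
\]
where $C,c$ depend only on $\gamma,C_0,C_1,a$.

\emph{Step 1: the deterministic part of a step.} Put $\iota=1$ if $\alpha>0$, and $\iota=0$ if $\alpha=0$. We claim that there is $V\in C^2(\R^d)$ with
\begin{equation}\label{e:V1}
c\jb{x}^2\le V(x)\le C\jb{x}^2,\qquad|\nabla V(x)|\le C\jb{x},\qquad|\nabla^2V(x)|\le C\jb{x}^\iota ,
\end{equation}
such that, for all small $\eta$ and all $x$ outside a fixed ball,
\begin{equation}\label{e:V2}
V(x+\eta b(x))\le V(x)-c\eta\jb{x}^{1+\iota}.
\end{equation}
The claim is invariant under linear changes of variables, so we prove it for $g$ in the original coordinates.

Let $\alpha>0$. Dieker and Gao \cite[proofs of Proposition 4 and Theorem 3]{DG} construct a function
\[
V(x)=(\one'x)^2+\big(x-p\vartheta(\one'x)\big)'M\big(x-p\vartheta(\one'x)\big)+\text{const}
\]
that is comparable to $\jb{x}^2$ and satisfies $\A V\le-cV+C$; see also \cite[Appendix A]{JPXX1}. Here $M$ is positive definite, and $\vartheta\in C^2(\R)$ has bounded first and second derivatives. Thus \eqref{e:V1} holds, and $g\cdot\nabla V\le-c\jb{x}^2$ outside a ball. Let $x(t)$ solve $\dot x=g(x)$ with $x(0)=x$. Since $g$ is Lipschitz,
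\[
|x(t)-x|\le C\eta\jb{x}\quad(t\le\eta),\qquad|x(\eta)-x-\eta g(x)|\le C\eta^2\jb{x}.
\]
So $V(x+\eta g(x))\le V(x)-c\eta\jb{x}^2+C\eta^2\jb{x}^2$ outside a ball, which gives \eqref{e:V2}.

Let $\alpha=0<\beta$. By \cite[Theorem 1]{DG}, there is a positive definite matrix $M$ with
\[
MR+R'M>0,\qquad S:=MR(I-p\one')+(I-\one p')R'M\ge0 .
\]
As in \cite{DG}, we use the quadratic function $V(x)=1+x'Mx$. Since $p'Sp=0$, we have $Sp=0$, which means that $R'Mp$ is a multiple of $\one$. Write $x=y+qp$ with $q=(\one'x)^+$. Then $g(x)=-\beta p-Ry$ and $q\,\one'y=0$, so $q\,p'MRy=0$. For small $\eta$ it follows that
\begin{align*}
V(x+\eta g(x))-V(x)&=-2\eta\,(y'MRy+\beta y'Mp+\beta q\,p'Mp)+\eta^2g(x)'Mg(x)\\
&\le\eta\,(C-c|y|^2-cq).
\end{align*}
This gives \eqref{e:V2}.

\emph{Step 2: a Lyapunov function.} Let $U=\sqrt V$. Then $|\nabla U|\le C$ and $|\nabla^2U|\le C\jb{x}^{\iota-1}$. By \eqref{e:V2} and concavity, $U(x+\eta b(x))\le U(x)-c\eta\jb{x}^\iota$ outside a ball. Let $W=e^{\lambda U}$ with $0<\lambda\le1$. It\^o's formula and the bound $W(y+z)\le W(y)e^{C|z|}$ give
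\[
\E W(y+B_\eta)\le W(y)\big\{1+C\lambda\eta(\lambda+\jb{y}^{\iota-1})\big\}.
\]
Take $y=x+\eta b(x)$ and fix $\lambda$ small. We obtain $\Q W\le e^{-c\eta}W$ outside a fixed ball, and $\Q W\le W+C\eta$ inside it. Hence $\Q W\le e^{-c\eta}W+C\eta$ everywhere, and
\begin{equation}\label{e:W}
\Q^kW\le e^{-ck\eta}W+C,\qquad k\ge0 .
\end{equation}
Since $e^{c\jb{x}}\le W(x)\le e^{C\jb{x}}$, Markov's inequality gives $\mathbb P_x(|\tX^\eta_k|>C\jb{x}+s)\le Ce^{-cs}$ for $s\ge0$. Therefore
\begin{equation}\label{e:moments}
\|(\Q^*)^k\delta_x\|_m\le C\jb{x}^m,\qquad k\ge0 .
\end{equation}

\emph{Step 3: minorization.} Let $n=\lceil1/\eta\rceil$, so that $n\eta\in[1,2]$. Let $Z_k$ be the value at time $k\eta$ of a Brownian bridge from $x$ to $y$ on $[0,n\eta]$. The density of $\Q^n(x,\cdot)$ at $y$ equals
\[
\varphi_{(\sqrt{n\eta})}(y-x)\;\E\exp\sum_{k=0}^{n-1}\Big\{b(Z_k)\cdot(Z_{k+1}-Z_k)-\frac\eta2|b(Z_k)|^2\Big\}.
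\]
Let $|x|,|y|\le r$. Then
\[
\E[Z_{k+1}-Z_k\mid Z_k]=\frac{y-Z_k}{n-k},\qquad\E|y-Z_k|^2\le C_r(n-k)\eta,\qquad\E|b(Z_k)|^2\le C_r .
\]
So the exponent has expectation at least $-C_r\sum_{k<n}(\sqrt{\eta/(n-k)}+\eta)\ge-C_r'$. By Jensen's inequality, the density is at least $c_r>0$, uniformly in $\eta$.

\emph{Step 4: the scheme.} By \eqref{e:W} and Step 3, Harris' theorem applies to $\Q^n$ with constants that do not depend on $\eta$. Its invariant measure $\tm_\eta$ is also $\Q$-invariant, by uniqueness. We get $\tm_\eta(W)\le C$ and, because $\Q^*$ contracts total variation,
\[
\|(\Q^*)^k\delta_x-\tm_\eta\|_0\le\min\{2,Ce^{C|x|-ck\eta}\}.
\]
Now \eqref{e:erg} follows from \eqref{e:moments} and the inequality $\|\nu\|_m^2\le\|\nu\|_0\|\nu\|_{2m}$.

Let $\nu$ have mass zero. Integrating \eqref{e:erg} against $|\nu|$ and summing over $k$ gives
\[
\eta\sum_{k\ge0}\|(\Q^*)^k\nu\|_m\le C\|\nu\|_{m+1}.
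\]
In particular $(\Q^*)^k\nu\to0$, so $\nu=-\sum_{k\ge0}(\Q^*)^k(\Q^*\nu-\nu)$. The same bound, applied to $\Q^*\nu-\nu$, gives the first inequality in \eqref{e:stab}.

\emph{Step 5: the diffusion.} As $b$ is Lipschitz, $\tX^{t/k}_k$ converges in law to $X_t$ when $k\to\infty$. The norms $\|\cdot\|_m$ are lower semicontinuous under weak convergence. So \eqref{e:erg} and \eqref{e:moments} give
\[
\|P_t^*(\delta_x-\delta_0)\|_m\le C\jb{x}^m\min\{1,e^{C|x|-ct}\},\qquad\|P_t^*\delta_0\|_m\le C .
\]
The first bound implies the second inequality in \eqref{e:stab}. Integrated against $\mu$ with $m=0$, it shows that $P_t^*\delta_0\to\mu$, whence $\|\mu\|_m\le C$. Finally, the lower bound of Step 3 with $\eta=1/n$ passes to $P_1$. Since $\mu=P_1^*\mu$, the last assertion follows. \qed

\section{Proofs of the auxiliary lemmas in Section \ref{s:stein}}\label{a:lem}

\begin{proof}[Proof of Lemma \ref{l:outer}]
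\emph{Step 1: regularity.} Let $u$ be a signed measure with $\|u\|_m<\infty$ for all $m$. Suppose that
\begin{equation}\label{e:adj}
\tfrac12\Delta u-\dv(bu)=f\in\Sc
\end{equation}
in the sense of distributions on $\R^d$. We show that $u\in\Sc$.

Let $L^q_*$ be the space of functions $F$ with $\jb{x}^mF\in L^q$ for all $m$. If $\Gamma$ is the kernel of $(1-\Delta)^{-1}$, then
\[
u=\Gamma*(u-2f)-2\sum_i\partial_i\Gamma*(b_iu).
\]
The functions $\Gamma$ and $\nabla\Gamma$ belong to $L^q_*$ for $1/q=1-1/(2d)$. By Young's inequality, $u$ lies in the same space, and each further use of the identity lowers $1/q$ by $1/(2d)$. After $d$ steps, $u\in L^2_*$.

We next use the following fact. If $F\in L^2_*$ and $\Delta F=F_0+\sum_i\partial_iF_i$ with all $F_i\in L^2_*$, then $\nabla F\in L^2_*$. Indeed, $\jb{x}^mF$ satisfies an equation of the same form with data in $L^2$, so it lies in $H^1$ by Plancherel's theorem.

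Let $\partial^\gamma$ be a derivative in the variables $\bx$ only. The derivatives $\partial_ib$, $i\ge2$, are constant. So $\partial^\gamma(bu)$ is the sum of $b\,\partial^\gamma u$ and a linear combination of tangential derivatives of $u$ of lower order. Differentiating \eqref{e:adj} and using induction on $|\gamma|$, we obtain $\partial^\gamma u,\nabla\partial^\gamma u\in L^2_*$ for all such $\gamma$.

On each open half-space, $b$ is affine and
\[
\partial_1^2u=-\bar\Delta u+2\dv(bu)+2f .
\]
By induction on the number of normal derivatives, every derivative of $u$ is square integrable there against every polynomial weight. Sobolev's embedding on a half-space gives $u\in\Sc$.

\emph{Step 2: existence.} For $u\in\Sc$, integration by parts on the two half-spaces gives
\begin{equation}\label{e:green}
\begin{split}
\int u\,\A\psi\dif x={}&\int_{\R^d\setminus H}\big(\tfrac12\Delta u-\dv(bu)\big)\psi\dif x\\
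&+\int_H\big\{\big(\tfrac12[\partial_1u]-b_1[u]\big)\psi-\tfrac12[u]\,\partial_1\psi\big\}\dif\bx .
\end{split}
\end{equation}

Step 1 applies to $\mu$ with $f=0$, so $\rho\in\Sc$. By \eqref{e:green}, $[\rho]=[\partial_1\rho]=0$, and so $\rho\in C^1$. Positivity follows from Proposition \ref{p:erg}. This proves (i).

For (ii), choose $u^0\in\Sc$ with $[u^0]=-2a_1$ and $[\partial_1u^0]=2a_0-4b_1a_1$. By \eqref{e:green},
\[
T(\psi)-\int u^0\A\psi\dif x=\int\tilde f\psi\dif x
\]
for some $\tilde f\in\Sc$. The choice $\psi=1$ shows that $\tilde f$ has mass zero. By \eqref{e:stab}, the signed measure $u^1=-\int_0^\infty P_t^*\tilde f\dif t$ has finite moments of all orders. Dynkin's formula gives $u^1(\A\psi)=\int\tilde f\psi\dif x$ for $\psi\in C_c^\infty(\R^d)$. By Step 1, $u^1\in\Sc$, and $u=u^0+u^1$ is the required solution.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:inner}]
By the two moment conditions,
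\[
\Phi(z,\bx):=\int_{-\infty}^z(z-y)F(y,\bx)\dif y=\int_z^\infty(y-z)F(y,\bx)\dif y .
\]
Hence $\Phi\in\Sc$ and $\hat F=-\omega^2\hat\Phi$. The function $\omega^2/(e^{\omega^2/2}-1)$ is the Fourier transform of a Schwartz function $\Xi$ on $\R$. The function $\Xi*_z\Phi$ is Schwartz on $\R^d$, since derivatives in $z$ can be put on $\Xi$ and those in $\bx$ on $\Phi$. So $v=F-\Xi*_z\Phi$ belongs to $\Sc$. Its transform is $\hat v=\hat F/(1-e^{-\omega^2/2})$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:closure}]
\emph{Step 1: reduction to convolutions.} Let $f=u$ or $f=v^\e$, so that $f=O(1)$. We claim that, with the sum running over multi-indices,
\begin{equation}\label{e:conv}
\Q^*f=\sum_{|\gamma|<n}\frac{(-\e)^{|\gamma|}}{\gamma!}\,(\partial^\gamma\varphi)_{(\e)}*(b^\gamma f)+O(\e^n).
\end{equation}
Indeed, expand the kernel in \eqref{e:Qstar} with respect to the shift $\eta b(x)$. With $T_s(x)=x+s\eta b(x)$, the remainder at $y$ is at most
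\[
C\e^n\int_0^1\!\!\int\jb{x}^n|f(x)|\,\e^{-d}e^{-|y-T_s(x)|^2/(4\e^2)}\dif x\dif s .
\]
The map $T_s$ is a bijection, $|y-T_s(x)|\ge\frac12|T_s^{-1}(y)-x|$, and $\jb{y}\le C\jb{x}\jb{y-T_s(x)}$. So the remainder is $O(\e^n)$.

We have $b^\gamma u\in\Sc$. With $z=x_1/\e$ and $A_1$ the first column of $A$,
\[
b(x)=b(0,\bx)+\e(zA_1+z^+w).
\]
So $b^\gamma v^\e$ is a finite sum of terms $\e^l\tilde v_l^\e$ with $\tilde v_l\in\Sc$. It remains to expand $\Psi_{(\e)}*v^\e$ and $\Psi_{(\e)}*u$ for a Schwartz function $\Psi$ and arbitrary $u,v\in\Sc$.

\emph{Step 2: layer functions.} We have
\[
\Psi_{(\e)}*v^\e(x)=\int\Psi(y)\,v(z-y_1,\bx-\e\bar y)\dif y .
\]
Expand in $\e$ with $(z,\bx)$ fixed. The coefficient of $\e^k$ is the Schwartz function
\[
\frac1{k!}\int\Psi(y)\,(-\bar y\cdot\bar\nabla)^kv(z-y_1,\bx)\dif y .
\]
For every $m$, the remainder of order $n$ is at most $C\e^n\jb{(z,\bx)}^{-m}\int\jb{y}^{n+m}|\Psi(y)|\dif y$. So it is $O(\e^n)$. In \eqref{e:conv}, the only term of order zero comes from $\gamma=0$ and $k=0$, and it equals $\phi*_zv$. This proves (ii).

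\emph{Step 3: outer functions.} Let $u_\pm$ be Schwartz functions that agree with $u$ on $\{\pm x_1>0\}$. For $x_1>0$,
\[
\Psi_{(\e)}*u(x)=\int\Psi(y)\,u_+(x-\e y)\dif y+\int_{\{y_1>z\}}\Psi(y)\,(u_--u_+)\big(\e(z-y_1),\bx-\e\bar y\big)\dif y .
\]
Expanding the first integral in $\e$, with $x$ fixed, gives outer terms and a remainder $O(\e^n)$. We expand the second integral with $(z,\bx)$ fixed. The coefficient of $\e^k$ is
\begin{equation}\label{e:laycoef}
\frac1{k!}\int_{\{y_1>z\}}\Psi(y)\,\big((z-y_1)\partial_1-\bar y\cdot\bar\nabla\big)^k(u_--u_+)(0,\bx)\dif y .
\end{equation}
This function is smooth on $\{z\ge0\}$ and decreases rapidly with all its derivatives. On the domain of integration we have $|z-y_1|\le|y|$ and $z\le|y|$. So the remainder is at most $C\e^n\jb{z}^{-m}\jb{\bx}^{-m}$ for every $m$. The half-space $x_1<0$ is treated in the same way. Hence $\Psi_{(\e)}*u$, and therefore $\Q^*u$, has a two-scale expansion.

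By \eqref{e:conv}, the outer term of order $0$ of $\Q^*u$ is $u$. The outer term of order $1$ vanishes, because $\int y\varphi\dif y=\int\nabla\varphi\dif y=0$. By \eqref{e:laycoef}, the layer terms of orders $0$ and $1$ are linear in $[u]$, $[\nabla u]$ and $[bu]$. These jumps vanish if $u\in C^1(\R^d)$. This proves (i).
\end{proof}

\end{document}
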